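# Sharp stress concentration between two rigid particles in Stokes flow: general shapes, all derivatives, all dimensions $d\ge3$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two force- and torque-free rigid particles lie at distance $\varepsilon$ in a Stokes fluid in $\mathbb R^d$, $d\ge3$. For an arbitrary smooth nondegenerate contact, we determine the blow-up rates of the velocity gradient, the pressure, the stress, and all their derivatives. We prove that these rates are attained for an open dense set of boundary data. The stress has order $\varepsilon^{-3/2}/|\log\varepsilon|$ for $d=3$, $\varepsilon^{-3/2}$ for $d=4$, $\varepsilon^{-2}/|\log\varepsilon|$ for $d=5$, and $\varepsilon^{-2}$ for $d\ge6$. No symmetry is assumed.

## 1. Introduction

### 1.1 Setting

Let $d\ge3$, $n=d-1$ and $x=(x',z)\in\mathbb R^n\times\mathbb R$. Let $D$ and $D_1^0,D_2^0\Subset D$ be bounded $C^3$ domains. Assume that $\overline{D_1^0}\cap\overline{D_2^0}=\{0\}$ and that $\Omega^0=D\setminus\overline{D_1^0\cup D_2^0}$ is connected. Near the origin, let
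$$D_1^0=\{z>h_1(x')\},\qquad D_2^0=\{z<-h_2(x')\},$$
where $h_i\in C^\infty$, $h_i(0)=0$ and $\nabla h_i(0)=0$. Put
$$H_i=\nabla^2h_i(0),\qquad H=H_1+H_2,\qquad K=\tfrac12(H_2-H_1).$$
Our only assumption on the shapes is that **$H$ is positive definite**.

Set $D_1=D_1^0+\frac\varepsilon2e_d$, $D_2=D_2^0-\frac\varepsilon2e_d$ and $\Omega=D\setminus\overline{D_1\cup D_2}$. Define
$$z_+=\tfrac\varepsilon2+h_1,\quad z_-=-\tfrac\varepsilon2-h_2,\quad \delta=z_+-z_-,\quad r=\sqrt\delta,\quad t=\frac{z-z_-}{\delta},$$
and the neck $\Omega_\tau=\{|x'|<\tau,\ z_-<z<z_+\}$. Fix $R$ so small that this description holds for $|x'|\le3R$, with $\nabla^2\delta\ge H/2$ and $\delta\le1$ there. Then $r\asymp\sqrt\varepsilon+|x'|$. Throughout, $\varepsilon$ is small, and constants may depend on the fixed geometry but not on $\varepsilon$.

We take the viscosity to be $1$ and write $e(u)=\frac12(\nabla u+\nabla u^T)$ and $\sigma=2e(u)-pI$. The boundary data lie in
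$$\mathcal X=\Big\{\varphi\in H^{1/2}(\partial D;\mathbb R^d):\int_{\partial D}\varphi\cdot\nu=0\Big\},$$
with norm $\|\varphi\|$. The problem is
$$\begin{cases}\Delta u=\nabla p,\quad \operatorname{div}u=0&\text{in }\Omega,\\ u=\varphi\text{ on }\partial D,\quad u=\psi_i\text{ on }\overline{D_i},&\psi_i\text{ an unknown rigid motion},\\ \int_{\partial D_i}\sigma\nu\cdot\chi=0&\text{for all rigid motions }\chi,\ i=1,2.\end{cases}\tag{1.1}$$
Here $\nu$ is the outer normal of $D$ or $D_i$. We normalize $p$ to have mean zero on a fixed ball in the fluid away from the neck. Write the relative motion as
$$\psi:=\psi_1-\psi_2=(v+Sx'-z\omega,\ s+\omega\cdot x').\tag{1.2}$$
Its components are squeezing $s\in\mathbb R$, sliding $v\in\mathbb R^n$, rolling $\omega\in\mathbb R^n$, and spinning $S\in\mathfrak{so}(n)$.

### 1.2 Previous results

**Li and Xu [LX]** assume $h_1=h_2=\frac\kappa2|x'|^2+O(|x'|^3)$.

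- For $d=3$ they obtain $|\nabla u|\lesssim(\varepsilon|\log\varepsilon|)^{-1}$ and $|p|\lesssim\varepsilon^{-3/2}/|\log\varepsilon|$, with pointwise bounds for $\nabla u$, $\nabla^2u$ and $\nabla p$.
- Their lower bounds require a symmetric domain, odd data, and a blow-up factor that is assumed to be nonzero. In that class the stress has order $\varepsilon^{-1}$.
- For all $d\ge4$ they obtain $|\nabla u|\lesssim\varepsilon^{-3/2}$ and $|p|\lesssim\varepsilon^{-2}$. They leave open the estimates of the relative motion needed for lower bounds [LX, Remark 1.7].

**Dong, Li, Teng and Zhang [DLTZ]** treat $d=3$ with radial $h_1,h_2$. Besides pointwise bounds for $\nabla u$ and $p$, they prove
$$|\nabla^{k+1}u|+|\nabla^kp|\lesssim r^{-k}\Big(\frac{r^{-3}}{|\log\varepsilon|}+r^{-1}\Big),\qquad 1\le k\le6.\tag{1.3}$$
They reach all orders, and lower bounds, only under further symmetry. They leave open both the range $k\ge7$ and the optimality of (1.3).

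**Zhao [Z]** studies concentration factors and stress asymptotics in all dimensions for $h_1=h_2=\kappa|x'|^2$. The paper [DLTZ] also cites work of Li, Zhang and Zhang on stress asymptotics, which I have not seen.

The formal lubrication theory for general three-dimensional contacts is due to Cox [C]. For prescribed motions, Hillairet and Kelai [HK] justify the lubrication approximation in the energy norm.

### 1.3 Results

Define $a=a_\varepsilon$ and $b=b_\varepsilon$ by the following table. The last two columns will be the sharp rates.

| $d$ | $a$ | $b$ | gradient: $a\varepsilon^{-3/2}$ | pressure and stress: $a\varepsilon^{-2}$ |
|---|---|---|---|---|
| $3$ | $\sqrt\varepsilon/\lvert\log\varepsilon\rvert$ | $1/\lvert\log\varepsilon\rvert$ | $\varepsilon^{-1}/\lvert\log\varepsilon\rvert$ | $\varepsilon^{-3/2}/\lvert\log\varepsilon\rvert$ |
| $4$ | $\sqrt\varepsilon$ | $1$ | $\varepsilon^{-1}$ | $\varepsilon^{-3/2}$ |
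| $5$ | $1/\lvert\log\varepsilon\rvert$ | $1$ | $\varepsilon^{-3/2}/\lvert\log\varepsilon\rvert$ | $\varepsilon^{-2}/\lvert\log\varepsilon\rvert$ |
| $\ge6$ | $1$ | $1$ | $\varepsilon^{-3/2}$ | $\varepsilon^{-2}$ |

Put
$$\Lambda(r)=ar^{-4}+br^{-3}+r^{-2}.$$

**Theorem 1 (upper bounds).** *The solution of (1.1) satisfies $|s|\le Ca\|\varphi\|$ and $|v|+|\omega|\le Cb\|\varphi\|$. In $\Omega_R$, for every $k\ge0$,*
$$|\nabla u|\le Cr\Lambda(r)\|\varphi\|,\qquad |\nabla^kp|+|\nabla^{k+1}u|\le C_kr^{-k}\Lambda(r)\|\varphi\|.$$
*If $d=3$ and $h_1-h_2$ is radial, then (1.3) holds for every $k$.*

**Theorem 2 (limit and profile).** *For each $\varphi\in\mathcal X$ the limit*
$$(s_*,v_*,\omega_*,S_*)=\lim_{\varepsilon\to0}\,(s/a,\ v/b,\ \omega/b,\ S)$$
*exists. It defines a bounded linear map from $\mathcal X$ **onto** $Y$, where $Y=\mathbb R\times\mathbb R^n\times\mathbb R^n\times\mathfrak{so}(n)$ for $d\ge4$, and $Y$ is the subspace $\{s_*=0\}$ for $d=3$.*

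*Let $\gamma_*=\omega_*+Kv_*$. Let $\iota=1$ for $d\le4$ and $\iota=0$ for $d\ge5$. Put*
$$\mathcal D(y)=1+\tfrac12y\cdot Hy,\qquad \mathcal P(y)=-\frac{6s_*/\operatorname{tr}H+12\iota\,y\cdot\big(H+2(\operatorname{tr}H)I\big)^{-1}\gamma_*}{\mathcal D(y)^2}.$$
*Then, uniformly in $\Omega_R$, with $y=x'/\sqrt\varepsilon$,*
$$p=\frac a{\varepsilon^2}\big[\mathcal P(y)+o(1)\big],\qquad \nabla u=\frac a{\varepsilon^{3/2}}\Big[\Big(\frac{\iota v_*}{\mathcal D(y)}+(t-\tfrac12)\mathcal D(y)\nabla\mathcal P(y)\Big)\otimes e_d+o(1)\Big].\tag{1.4}$$

Thus the pressure rate in the table is attained exactly when $(s_*,\iota\gamma_*)\ne0$. The gradient rate is attained exactly when $(s_*,\iota v_*,\iota\omega_*)\ne0$.

Call $\varphi$ *generic* if $\gamma_*\ne0$ and, in addition, $S_*\ne0$ (for $d=3$) or $s_*\ne0$ (for $d\ge4$). By Theorem 2, the nongeneric data form a union of two proper closed subspaces. Generic data are therefore open and dense, for every geometry.

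**Theorem 3 (sharpness at every scale and order).** *Let $\varphi$ be generic and $k\ge0$. There are $c,\tau_0>0$ such that, for $\sqrt\varepsilon\le\tau\le\tau_0$,*
$$\sup_{\Omega_{2\tau}\setminus\Omega_\tau}|\nabla^kp|\ge c\,\tau^{-k}\Lambda(\tau),\qquad \sup_{\Omega_{2\tau}\setminus\Omega_\tau}|\nabla u|\ge c\,\tau\Lambda(\tau).$$
*If $d=3$ and $K$ is a multiple of the identity, we also require $\tau\le1/|\log\varepsilon|$. The first bound holds as well for $\nabla^k\sigma$, for $\nabla^{k+1}u$ when $k\ge1$, and for the oscillation of $p$ when $k=0$.*

Taking $\tau=\sqrt\varepsilon$ gives, for every geometry and all generic data,
$$\|\nabla u\|_{L^\infty(\Omega_R)}\asymp a\varepsilon^{-3/2},\qquad \|\nabla^k\sigma\|_{L^\infty(\Omega_R)}\asymp a\varepsilon^{-2-k/2}\quad(k\ge0).$$

### 1.4 What is new

1. For $d=4,5$, the upper bounds of [LX] are strictly improved, to the optimal rates. For $d\ge6$, their rates are proved optimal.
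2. The three-dimensional estimates of [LX] are extended to arbitrary curvatures and principal directions, and to all orders.
3. Estimate (1.3) is proved for all $k$, and its blow-up rate is shown to be optimal. Theorem 3 also shows that its last term $r^{-1}$ must be replaced by $r^{-2}$ when $K$ is not a multiple of the identity.
4. The lower bounds need no symmetry, and generic nonvanishing of the blow-up factors is proved.

We assume $C^\infty$ walls near the contact point, whereas [LX] and [DLTZ] state their results with finite smoothness.

The theorems also correct two statements in the literature. First, [LZ, Remark 1.2(i)] asserts the Stokes pressure bound $C(\varepsilon|\log\varepsilon|)^{-1}$ for $d=3$. This fails for generic data, even for two equal balls, because unit relative rolling creates a pressure of size $\varepsilon^{-3/2}$. Second, the introduction of [Z] states that all relative translations have order one for $d>3$. For $d=4,5$, the normal one tends to zero.

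**Method.** A regularity estimate that is uniform in the thickness of a layer shows that the true pressure satisfies the Reynolds lubrication equation up to a small relative error. The maximum principle absorbs this error, so no hierarchy of correctors is needed. Force balance then determines the size of $\psi$, and unique continuation gives surjectivity.

Divergence-free fields polynomial in $z$ are used as in [HK, LX]. Weighted estimates for the Reynolds operator appear in [DLTZ], and the form of the profile is classical [C]. No result of these papers is used in the proofs.

## 2. Preliminaries

We use the following standard facts; see [G, Chapters III–IV].

**(S1)** On a bounded Lipschitz domain, $\|q-\bar q\|_{L^2}\le C\|\nabla q\|_{H^{-1}}$, where $\bar q$ is the mean of $q$. Every $H^{1/2}$ boundary datum with zero flux has a divergence-free extension with controlled $H^1$ norm.

**(S2)** The system $-\Delta w+\nabla q=f$, $\operatorname{div}w=0$ with Dirichlet conditions satisfies local Sobolev and Schauder estimates. In particular, let $B$ be a ball such that $2B$ is interior, or a small ball centered on a smooth wall where $w=0$. Then, with norms over the fluid parts,
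$$\|\nabla^2w\|_{L^2(B)}+\|\nabla q\|_{L^2(B)}\le C\big(\|f\|_{L^2(2B)}+\|w\|_{H^1(2B)}\big).$$

**(S3)** Weak solutions with $f=0$ are real analytic in the interior.

### Estimates away from the contact

For $0<\tau\le R$, let $O_\tau=\Omega\setminus\overline{\Omega_\tau}$, and let $O^0_\tau$ be this set for $\varepsilon=0$. The set $O_\tau^0$ is a Lipschitz domain. It is connected because $\Omega^0$ is connected and, since $n\ge2$, paths through the neck can be rerouted around it.

For fixed $\tau$ and small $\varepsilon$, $O_\tau$ is the image of $O_\tau^0$ under a map $x\mapsto x+\varepsilon\vartheta(x)e_d$ with a fixed smooth $\vartheta$. Hence (S1) and (S2) hold on $O_\tau$ uniformly in $\varepsilon$. We use these maps to identify the domains when taking limits.

A *flow* will mean a Stokes solution $(u,p)\in H^1(\Omega)\times L^2(\Omega)$, with normalized pressure, such that $u$ equals a rigid motion $\psi_i$ on $\partial D_i$. No force balance is required. The trace theorem gives
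$$|\psi_1|+|\psi_2|\le C\|u\|_{H^1(O_R)}.\tag{2.1}$$
By (S1) and (S2), the following *outer estimates* hold. Each of these norms is at most $C_{k,\tau}\|u\|_{H^1(O_\tau)}$:

- the $C^k$ norm of $(u,p)$ on $\Omega_{2R}\setminus\Omega_{2\tau}$;
- the $C^2\times C^1$ norm of $(u,p)$ on $\Omega\setminus\Omega_{2\tau}$ minus a fixed collar of $\partial D$. The collar need not be removed if $u=0$ on $\partial D$.

Let
$$\mathcal V=\{\phi\in H_0^1(D;\mathbb R^d):\operatorname{div}\phi=0,\ e(\phi)=0\text{ in }D_1\cup D_2\}.$$
The weak form of (1.1) is $\int_De(u):e(\phi)=0$ for all $\phi\in\mathcal V$. By (S1) on $O_R$, $\varphi$ has a divergence-free extension $\Phi$ that vanishes outside $O_R$ and satisfies $\|\Phi\|_{H^1}\le C\|\varphi\|$. Testing with $u-\Phi$ and using Korn's inequality in $H^1_0(D)$ gives
$$\|u\|_{H^1(D)}\le C\|\varphi\|.\tag{2.2}$$

### Notation in the neck

Let $g$ be a nonnegative linear combination of powers of $r$. We write $f=\mathcal O(g)$ if
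$$|\nabla'^j\partial_z^lf|\le C_{j,l}\,g\,r^{-j-2l}\qquad\text{for all }j,l\ge0,$$
where $\nabla'=\nabla_{x'}$. Equivalently, $|\nabla_{x'}^j\partial_t^lf|\le C_{j,l}\,g\,r^{-j}$ in the coordinates $(x',t)$. The plain symbol $O(g)$ bounds only the size of $f$.

For example, $x'=\mathcal O(r)$, $z_\pm=\mathcal O(r^2)$, $\delta^{-1}=\mathcal O(r^{-2})$ and $t=\mathcal O(1)$. The following rules are immediate.

- Weights multiply under products and are preserved by restriction to a wall.
- The operators $\nabla'$, $\partial_z$ and $\int_{z_-}^z\cdot\,dz$ multiply the weight by $r^{-1}$, $r^{-2}$ and $r^2$, respectively.
- If $f=0$ on both walls and $\partial_z^2f=\mathcal O(g)$, then $f=\mathcal O(gr^4)$.

## 3. Uniform regularity in a thin layer

**Lemma 4.** *Let $0<\eta\le1$ and $g_\pm\in C^\infty(\overline{B_1})$, with $g=g_+-g_-\ge c_0>0$. Put $Q_\theta=\{|y'|<\theta,\ \eta g_-<y_d<\eta g_+\}$. Suppose that $w,q$ are smooth on $\overline{Q_1}$ and satisfy*
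$$-\Delta w+\nabla q=f,\qquad\operatorname{div}w=0,\qquad w=0\ \text{ on }\{y_d=\eta g_\pm\}.$$
*Then*
$$\|w\|_{C^k(Q_{1/2})}+\|q\|_{C^k(Q_{1/2})}\le C\big(\|q\|_{L^\infty(Q_1)}+\eta^{-1}\|w\|_{L^\infty(Q_1)}+\|f\|_{C^{k+d}(Q_1)}\big).$$
*The constant depends on $k,d,c_0$ and on bounds for finitely many derivatives of $g_\pm$, but not on $\eta$.*

*Proof.* We show by induction on $k$ that, for $\frac12\le\theta<\theta'\le1$,
$$\|w\|_{H^{k+2}(Q_\theta)}+\|q\|_{H^{k+1}(Q_\theta)}\le C\big(\|q\|_{L^2(Q_{\theta'})}+\eta^{-1}\|w\|_{L^2(Q_{\theta'})}+\|f\|_{H^k(Q_{\theta'})}\big).\tag{3.1}$$
Unmarked norms below are $L^2$ norms.

*The case $k=0$.* Test the equation with $\zeta^2w$, where $\zeta(y')$ is a cutoff supported in $B_{\theta'}$. With norms over $Q_{\theta'}$,
$$\|\zeta\nabla w\|^2\le C\|\zeta\nabla w\|\,\|w\|+C(\|q\|+\|f\|)\|\zeta w\|.$$
The vertical Poincaré inequality gives $\|\zeta w\|\le C\eta\|\zeta\nabla w\|$. Hence
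$$\|\zeta\nabla w\|\le C(\|w\|+\eta\|q\|+\eta\|f\|).$$
Cover $Q_\theta$, with bounded overlap, by interior and boundary balls whose radii are small fixed multiples of $\eta$. After dilation by $1/\eta$, the walls are uniformly smooth and uniformly separated. So (S2) bounds $\|\nabla^2w\|+\|\nabla q\|$ on each ball by $C(\|f\|+\eta^{-1}\|\nabla w\|+\eta^{-2}\|w\|)$ on its double. Summing the squares and using the Poincaré inequality again, we obtain
$$\big(\eta^{-1}\|\nabla w\|+\|\nabla^2w\|+\|\nabla q\|\big)_{Q_\theta}\le C\big(\|q\|+\eta^{-1}\|w\|+\|f\|\big)_{Q_{\theta'}}.\tag{3.2}$$
This proves (3.1) for $k=0$.

*Tangential derivatives.* Assume (3.1) for $k$. Call a quantity *controlled* if it is bounded by the right side of (3.1) for $k+1$. We use intermediate radii between $\theta$ and $\theta'$ as needed. Set
$$N_j=-\eta\,\partial_jg_--(y_d-\eta g_-)\frac{\partial_jg}{g}\quad(j<d),\qquad N_d=1,\qquad X_j=e_j-N_je_d.$$
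The fields $X_j$ are tangent to both walls, and all their derivatives are bounded independently of $\eta$. We also regard them as derivations. Define
$$\mathcal L_jw=X_jw-(w\cdot\nabla)X_j+(\operatorname{div}X_j)w.$$
This field vanishes on the walls, and direct differentiation gives $\operatorname{div}\mathcal L_jw=0$. Moreover,
$$-\Delta\mathcal L_jw+\nabla X_jq=X_jf+f_j,$$
where $f_j$ is a linear combination of $w,\nabla w,\nabla^2w,\nabla q$ with uniformly smooth coefficients.

The induction hypothesis controls $\|f_j\|_{H^k}$, and (3.2) controls $\|X_jq\|+\eta^{-1}\|\mathcal L_jw\|$. Applying the induction hypothesis to $(\mathcal L_jw,X_jq)$ therefore controls $X_jw$ in $H^{k+2}$ and $X_jq$ in $H^{k+1}$.

*Normal derivatives.* Substitute $\partial_j=X_j+N_j\partial_d$ into $\partial_d\operatorname{div}w=0$ and into the momentum equation. This shows that
$$N\cdot\partial_d^2w\qquad\text{and}\qquad-|N|^2\partial_d^2w+N\,\partial_dq$$
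are controlled in $H^{k+1}$. Take the scalar product of the second expression with $N$. Since $|N|\ge1$, this controls $\partial_dq$, and then $\partial_d^2w$, in $H^{k+1}$. Together with the tangential bounds, this proves (3.1) for $k+1$.

*Pointwise bounds.* The map $(y',t)\mapsto(y',\eta g_-+t\eta g)$ from $B_{1/2}\times(0,1)$ onto $Q_{1/2}$ has uniformly bounded derivatives and Jacobian $\eta g$. The Sobolev inequality on this fixed cylinder gives
$$\|\cdot\|_{L^\infty(Q_{1/2})}\le C\eta^{-1/2}\|\cdot\|_{H^d(Q_{1/2})}.$$
Since $|Q_1|\le C\eta$, the lemma follows from (3.1). ∎

## 4. The flow in the neck

Consider a flow with relative motion (1.2). On the upper wall, $\psi=(U,W)$, where
$$U=v+Sx'-z_+\omega,\qquad W=s+\omega\cdot x'.$$
Define the Reynolds operator, acting on functions of $x'$, and its source term by
$$\mathcal Af=\operatorname{div}(\delta^3\nabla f),\qquad F=\operatorname{div}(\tfrac\delta2U)-U\cdot\nabla z_++W.$$
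Then $F=W+\frac12U\cdot\nabla(h_2-h_1)-\frac\delta2\,\omega\cdot\nabla h_1$. With $\gamma=\omega+Kv$, Taylor's formula gives
$$F=s+\gamma\cdot x'+Sx'\cdot Kx'+\mathcal O(|v|r^2+|\psi|r^3).\tag{4.1}$$

We need two computations with $\mathcal A$. First, for $0<\lambda\le2$,
$$-\mathcal A\delta^{-\lambda}=\lambda\delta^{2-\lambda}\Delta\delta+\lambda(2-\lambda)\delta^{1-\lambda}|\nabla\delta|^2\ge c\lambda\,r^4\delta^{-\lambda}.\tag{4.2}$$
Second, for $P_0=(\alpha+\beta\cdot x')/\delta^2$,
$$\mathcal AP_0=-\beta\cdot\nabla\delta-2(\alpha+\beta\cdot x')\Delta\delta.$$
We choose
$$\alpha=-\frac{6s}{\operatorname{tr}H},\qquad\big(H+2(\operatorname{tr}H)I\big)\beta=-12\gamma-2\alpha\nabla\Delta\delta(0).\tag{4.3}$$
Comparing Taylor expansions then gives
$$\mathcal AP_0=12F+\mathcal O(|\psi|r^2).\tag{4.4}$$

**Proposition 5.** *There is $\rho\in(0,R)$, depending only on the geometry, with the following property. Given any flow, put*
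$$E=\|u\|_{H^1(O_{\rho/2})},\qquad m=|s|r^{-4}+(|v|+|\omega|)r^{-3}+Er^{-2},$$
*and let $\tilde u=u-\psi_2$ and $P(x')=p(x',z_-(x'))$. Then in $\Omega_R$,*
$$|\nabla^kp|+|\nabla^{k+1}\tilde u|\le C_kmr^{-k},\qquad\tilde u'=\mathcal O(mr^3),\qquad\tilde u_d=\mathcal O(mr^4).\tag{4.5}$$
*Furthermore,*
$$p=P+\mathcal O(mr^2),\qquad\tilde u'=tU-\tfrac12\delta^2t(1-t)\nabla P+\mathcal O(mr^5),\tag{4.6}$$
$$\mathcal AP=12F+\mathcal O(mr^6),\tag{4.7}$$
$$p=P_0+\mathcal O(Er^{-2}),\qquad\partial_z\tilde u'=\frac v\delta+(t-\tfrac12)\delta\nabla P_0+\mathcal O(Er^{-1}).\tag{4.8}$$

*Proof.* By (S3) we may assume $E>0$. Until $\rho$ is fixed, only constants written $C_\rho$ depend on it. We take $\varepsilon\le\rho^2$ and small enough for the outer estimates on $O_{\rho/2}$. By (2.1), $|\psi|\le CE$.

**Step 1: lifting the boundary values.** Any divergence-free field $V$ with $V=0$ on the lower wall and $V'=U$ on the upper wall satisfies
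$$\operatorname{div}\int_{z_-}^{z_+}V'\,dz=U\cdot\nabla z_+-V_d(x',z_+).\tag{4.9}$$
Put
$$G=\tfrac\delta2U-z_+(v+Sx')+\tfrac12(z_+^2+|x'|^2)\,\omega+\tfrac sn\,x'.$$
Then $\operatorname{div}G=F$, $U=\mathcal O(mr^3)$ and $G=\mathcal O(mr^5)$. In particular $F=\mathcal O(mr^4)$. In $\Omega_{2R}$ define
$$V'=tU-6t(1-t)\frac G\delta,\qquad V_d=-\int_{z_-}^z\operatorname{div}'V'\,dz.\tag{4.10}$$
This field is divergence free and vanishes on the lower wall. Since $\int_{z_-}^{z_+} V'dz=\frac\delta2U-G$, identity (4.9) shows that $V=(U,W)$ on the upper wall.

Now $V'=\mathcal O(mr^3)$ is a polynomial of degree at most $2$ in $z$, and $V_d=\mathcal O(mr^4)$ has degree at most $3$. Each $z$-derivative costs only one more factor $r^{-1}$ than a horizontal derivative. Hence
$$|\nabla^kV|\le C_kmr^{1-k}\qquad(k\ge0).\tag{4.11}$$

**Step 2: regularity at scale $r$.** The field $w=\tilde u-V$ is divergence free, vanishes on both walls, and satisfies $-\Delta w+\nabla p=\Delta V$.

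Fix $|x_0'|\le R$ and put $r_0=r(x_0')$. Since $|\nabla r|\le C$, there is a fixed $\kappa\in(0,R/2)$ such that $r_0/2\le r\le2r_0$ on $B_{\kappa r_0}(x_0')$. Use the variables $x=(x_0',0)+\kappa r_0y$. Lemma 4 applies to $(w/(\kappa r_0),p)$ with $\eta=r_0$ and the uniformly smooth functions $g_\pm=z_\pm/(\kappa r_0^2)$. At points above $x_0'$ it gives
$$r^{k-1}|\nabla^kw|+r^k|\nabla^kp|\le C_k\sup_{|x'-x_0'|<\kappa r_0}\Big(|p|+r^{-2}|w|+\sum_{j\le k+d}r^{j+1}|\nabla^{j+2}V|\Big).\tag{4.12}$$
Define
$$M=\sup_{\Omega_{2R}}\frac{|p|+r^{-2}|w|}{m},\qquad\bar m=(M+1)m.$$
The number $M$ is finite for each $\varepsilon>0$. By (4.11) and (4.12),
$$|\nabla^kp|+|\nabla^{k+1}w|\le C_k\bar mr^{-k}\quad\text{in }\Omega_R.$$

**Step 3: the Reynolds equation.** Since $r\le1$, the last bound implies $\partial_z^2w=\mathcal O(\bar m/r)$. Therefore $w=\mathcal O(\bar mr^3)$ and $\tilde u'=\mathcal O(\bar mr^3)$. Integrating $\partial_z\tilde u_d=-\operatorname{div}'\tilde u'$ gives $\tilde u_d=\mathcal O(\bar mr^4)$.

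It follows that $\partial_zp=\Delta\tilde u_d=\mathcal O(\bar m)$, so $p=P+\mathcal O(\bar mr^2)$. Consequently,
$$\partial_z^2\tilde u'=\nabla'p-\Delta'\tilde u'=\nabla P+\mathcal O(\bar mr).$$
Integrating twice with the boundary values $0$ and $U$ gives
$$\tilde u'=tU-\tfrac12\delta^2t(1-t)\nabla P+\mathcal O(\bar mr^5),\qquad\int_{z_-}^{z_+}\tilde u'\,dz=\tfrac\delta2U-\tfrac{\delta^3}{12}\nabla P+\mathcal O(\bar mr^7).$$
Applying (4.9) to $\tilde u$ yields $\mathcal AP=12F+\mathcal O(\bar mr^6)$. We have now proved (4.5)–(4.7) with $\bar m$ in place of $m$.

**Step 4: bounding $M$.** On $\Omega_{2R}\setminus\Omega_\rho$, the outer estimates give $|p|+r^{-2}|w|\le C_\rho m$. On $B_\rho$ we have $r\le C\rho$, so
$$|\mathcal AP|\le C\big(1+\rho^2(M+1)\big)\,r^4m.$$
By (4.2) with $\lambda=2,\frac32,1$, we have $-\mathcal Am\ge cr^4m$. The maximum principle on $B_\rho$ gives $|P|\le(C_\rho+C\rho^2M)m$.

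By Step 3, $|p-P|+r^{-2}|w|\le C\rho(M+1)m$ in $\Omega_\rho$. Combining these bounds,
$$M\le C_\rho+C\rho M.$$
Fix $\rho$ with $C\rho\le\frac12$. Then $M\le C$, which proves (4.5)–(4.7).

**Step 5: the leading term.** Since $m\le CEr^{-4}$, (4.4) and (4.7) give $\mathcal A(P-P_0)=\mathcal O(Er^2)$. Also $|P-P_0|\le CE$ on $\partial B_R$. By (4.2), $CE/\delta$ is a barrier, so $|P-P_0|\le CEr^{-2}$.

For $|x'|<R/2$, interior elliptic estimates on balls of radius $\kappa r$ upgrade this to $P-P_0=\mathcal O(Er^{-2})$. For $|x'|\ge R/2$, the same follows from (4.5). Now (4.8) follows from (4.6) and $U-v=\mathcal O(Er)$. ∎

**Corollary 6.** *If $h_1-h_2$ is radial, the first estimate in (4.5) holds with $m$ replaced by*
$$m_1=|s|r^{-4}+(|v|+|\omega|)r^{-3}+Er^{-1}.$$

*Proof.* The part of $G$ containing $S$ is $\frac12(h_2-h_1)Sx'$. It is now divergence free, so we may delete it from $G$. Hence $F=\mathcal O(m_1r^4)$.

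Since $mr\le m_1$, (4.7) gives $|\mathcal AP|\le Cm_1r^4$. By (4.2), $Cm_1$ is a barrier, and so $|p|\le Cm_1$ by (4.6).

With the new $G$, the spin part of $V'$ in (4.10) is $\mathcal O(Er)$ and has degree at most $1$ in $z$. The spin part of $V_d$ is $\mathcal O(Er^2)$ and has degree at most $2$. Thus (4.11) holds with $m_1$. Finally, $r^{-2}|w|\le Cmr\le Cm_1$. Now apply (4.12). ∎

## 5. Force balance and proof of Theorem 1

On the upper wall, $\sigma\nu\,dS=T\,dx'$ with $T=\sigma\,(\nabla h_1,-1)^T$. For any flow, (4.5) gives
$$T_d=p+O(mr^2),\qquad T'=-p\nabla h_1-\partial_z\tilde u'+O(mr^3).$$
In particular,
$$|T_d|\le Cm,\qquad|T'|\le Cmr.\tag{5.1}$$
Using (4.8) and $\frac\delta2\nabla P_0=\frac\beta{2\delta}-P_0\nabla\delta$, we get
$$T_d=P_0+O(Er^{-2}),\qquad T'=-\frac{v+\beta/2}{\delta}+P_0\nabla h_2+O(Er^{-1}).$$

For $0<\tau\le R$ put
$$I_j=\int_{B_\tau}\delta^{-j}dx',\qquad Z=\int_{B_\tau}\frac{x'\otimes x'}{\delta^2}\,dx'.$$
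Let $\delta_0=\varepsilon+\frac12x'\cdot Hx'$. This function is even, and $\delta^{-j}-\delta_0^{-j}=O(r^{1-2j})$. Hence $\int_{B_\tau}x'\delta^{-2}=O(I_1)$. Also $\int_{B_\tau}r^{-1}\le C\tau$ and $|Z|\le CI_1$.

The normal force, rolling torque and tangential force on the part $|x'|<\tau$ of the wall are therefore
$$J^{\rm n}_\tau:=\int_{B_\tau}T_d=\alpha I_2+O(EI_1),\tag{5.2}$$
$$J^{\rm r}_\tau:=\int_{B_\tau}(x'T_d-z_+T')=Z\beta+O(|\alpha|I_1+E\tau),\tag{5.3}$$
$$J^{\rm t}_\tau:=\int_{B_\tau}T'=-I_1(v+\beta/2)+H_2Z\beta+O(|\alpha|I_1+E\tau).\tag{5.4}$$
By (5.1), the spinning torque is bounded by
$$\int_{B_\tau}|x'|\,|T'|\le C(|\alpha|I_1+E\tau).\tag{5.5}$$
The constants in (5.2)–(5.5) do not depend on $\tau$.

To evaluate the integrals, replace $\delta$ by $\delta_0$, substitute $x'=\sqrt2H^{-1/2}y$, and use polar coordinates. For fixed $\tau$, as $\varepsilon\to0$,
$$\begin{aligned}
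d=3:&\quad I_2\asymp\varepsilon^{-1},\qquad bI_1\to c_3,\qquad bZ\to c_3H^{-1};\\
d=4,5:&\quad aI_2\to c_d,\qquad I_1\le C\tau;\\
d\ge6:&\quad I_1\le I_2\le C\tau.
\end{aligned}\tag{5.6}$$
Here the constants $c_d>0$ are independent of $\tau$; for example, $c_3=2\pi/\sqrt{\det H}$.

**Proof of Theorem 1.** For the solution of (1.1), $E\le C\|\varphi\|$ by (2.2). Let $\Gamma_\tau=\partial D_1\cap\partial O_\tau$. Force balance on $D_1$ says
$$\int_{B_\tau}T\cdot\chi\,dx'=-\int_{\Gamma_\tau}\sigma\nu\cdot\chi\qquad\text{for every rigid }\chi.\tag{5.7}$$
With $\tau=R$, the outer estimates give $|J_R^{\rm n}|+|J_R^{\rm r}|+|J_R^{\rm t}|\le CE$.

For $d=4,5$, (5.2) and (5.6) give $|s|\le CEa$. For $d=3$ they give
$$|s|\asymp|\alpha|\le CE\,\varepsilon|\log\varepsilon|,\tag{5.8}$$
and $\varepsilon|\log\varepsilon|=o(a)$. In this case (5.3) then gives $|\beta|\le CEb$. Next, (5.4) gives $|v|\le CEb$, and (4.3) gives $|\omega|\le CEb$. The bounds in which $a=1$ or $b=1$ follow from (2.1).

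Thus $m\le C\Lambda(r)\|\varphi\|$ in every dimension. The pointwise estimates follow from (4.5), since $|\nabla\psi_2|\le CE$. For $d=3$ we have $ar^{-4}\le br^{-3}$, so Corollary 6 gives (1.3) for all $k$. ∎

## 6. Proof of Theorem 2

### 6.1 Convergence away from the contact

Fix $\varphi$; constants in this subsection may depend on it. By (2.2) and the outer estimates, every sequence $\varepsilon\to0$ has a subsequence along which $\psi_1,\psi_2$ converge and $(u,p)$ converges on every $O_\tau$. The convergence is weak in $H^1\times L^2$, and strong in $C^1\times C^0$ away from $\partial D$. We show that the limit is unique.

Define a space $\mathcal R$ of rigid motions and an exponent $\mu$ as follows:

- for $d=3$, $\mathcal R=\{s=0,\ v=\omega=0\}$ and $\mu=2$;
- for $d=4,5$, $\mathcal R=\{s=0\}$ and $\mu=3$;
- for $d\ge6$, $\mathcal R$ consists of all rigid motions and $\mu=4$.

By Theorem 1 and (4.5), any limit has relative motion in $\mathcal R$, and in the neck it satisfies
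$$|\sigma|\le C|x'|^{-\mu},\qquad|u-\psi_2|\le C|x'|^{3-\mu}.\tag{6.1}$$

For a fixed $\chi\in\mathcal R$, (5.1) bounds $|T\cdot\chi|$ by $C\Lambda r^2$, $C\Lambda r$ and $C\Lambda$ in the three cases. Each of these is at most $Cr^{2-d}$, whose integral over $B_\tau$ is at most $C\tau$. By (5.7), any limit therefore satisfies
$$\Big|\int_{\Gamma_\tau}\sigma\nu\cdot\chi\Big|\le C\tau|\chi|\qquad(\chi\in\mathcal R).\tag{6.2}$$

Let $\mathbf n$ be the outer normal of $O_\tau$. Force balance on both particles and the divergence theorem in $\Omega_\tau$ give
$$\int_{\partial O_\tau\setminus\partial D}\sigma\mathbf n\cdot\chi=0\qquad\text{for every rigid }\chi.\tag{6.3}$$
This identity also passes to the limit.

Now let $(\bar u,\bar p)$ be the difference of two limits, with stress $\bar\sigma$ and rigid values $\bar\psi_i$. Since $\bar u=0$ on $\partial D$, Green's formula and (6.3) give
$$2\int_{O_\tau^0}|e(\bar u)|^2=\int_{\partial O_\tau^0\setminus\partial D}\bar\sigma\mathbf n\cdot(\bar u-\bar\psi_2).$$
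The integrand vanishes on $\partial D_2^0$. The contribution of $\partial D_1^0$ is $O(\tau)$ by (6.2). The lateral surface $|x'|=\tau$ has area $O(\tau^d)$, so by (6.1) it contributes $O(\tau^{d+3-2\mu})$. In every case $d+3-2\mu\ge1$.

Letting $\tau\to0$ gives $e(\bar u)=0$ in the connected set $\Omega^0$. Hence $\bar u=0$, $\bar\psi_i=0$ and $\bar p=0$. So the whole family converges.

### 6.2 Existence of the normalized limit

By §6.1, the quantities $s,v,\omega,S$ converge. By (5.7), so do $J_\tau^{\rm n},J_\tau^{\rm r},J_\tau^{\rm t}$ for each fixed $\tau$. This settles $d\ge6$.

For $d=4,5$, (5.2) and (5.6) give
$$c_d\,\alpha/a=J_\tau^{\rm n}+O(\tau)+o(1).$$
The upper and lower limits of $\alpha/a$ thus differ by at most $C\tau$, for every $\tau$. So $s/a$ converges.

For $d=3$, (5.8) gives $s/a\to0$ and $|\alpha|I_1\to0$. The same argument applied to (5.3) shows that $\beta/b$ converges. Applied to (5.4), it shows that $v/b$ converges. Then $\omega/b$ converges by (4.3).

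The limit is linear in $\varphi$, lies in $Y$, and is bounded by Theorem 1 and (2.1).

### 6.3 Surjectivity

Suppose that some nonzero $\xi=(\xi_0,\xi_1,\xi_2,\xi_3)\in Y$ is orthogonal to the range. For a rigid motion $\chi$, with components as in (1.2), put
$$L_\varepsilon(\chi)=\frac{\xi_0\,s(\chi)}a+\frac{\xi_1\cdot v(\chi)+\xi_2\cdot\omega(\chi)}b+\xi_3:S(\chi).$$
Then $L_\varepsilon(\psi)\to0$ for the solution of (1.1) with any fixed datum $\varphi$.

By the Lax–Milgram theorem there is $\hat u\in\mathcal V$ with
$$2\int_De(\hat u):e(\phi)=L_\varepsilon(\phi|_{D_1}-\phi|_{D_2})\qquad(\phi\in\mathcal V).$$
Together with its pressure $\hat p$, this is a flow. Every pair of rigid motions is attained by some $\phi\in\mathcal V$, so
$$-\int_{\partial D_1}\hat\sigma\nu\cdot\chi=L_\varepsilon(\chi)=\int_{\partial D_2}\hat\sigma\nu\cdot\chi.\tag{6.4}$$
Since $\hat u\in\mathcal V$, we have $\int_D e(u):e(\hat u)=0$. Green's formula therefore yields
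$$\int_{\partial D}\hat\sigma\nu\cdot\varphi=-L_\varepsilon(\psi)\longrightarrow0\qquad\text{for every }\varphi\in\mathcal X.\tag{6.5}$$

We claim that $\hat E=\|\hat u\|_{H^1(O_{\rho/2})}$ is bounded below. Split the first integral in (6.4) into $\Gamma_R$ and the neck. Use the outer estimates on $\Gamma_R$, and (5.2)–(5.6) with $\tau=R$ in the neck.

- For $d\ge4$, (5.2) gives $|\xi_0|/a\le C\hat EI_2\le C\hat E/a$. For $d=3$, $\xi_0=0$.
- Formulas (5.3) and (5.4) give $(|\xi_1|+|\xi_2|)/b\le C\hat E/b$.
- Formula (5.5) gives $|\xi_3|\le C(|\hat\alpha|I_1+\hat E)\le C\hat E$. For $d\geq4$ this uses $I_1\le C$. For $d=3$ it uses (5.8), which applies to $\hat u$ because its total normal force $-L_\varepsilon(e_d)$ is zero.

Hence $\hat E\ge c|\xi|>0$.

By the outer estimates and Proposition 5, the pairs $(\hat u,\hat p)/\hat E$ are bounded in $C^2\times C^1$ on $\overline{O_{\rho/2}}$. A subsequence converges in $C^1\times C^0$ to a Stokes solution $(u^\sharp,p^\sharp)$ on $O^0_{\rho/2}$ with
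$$\|u^\sharp\|_{H^1(O^0_{\rho/2})}=1,\qquad u^\sharp=0\text{ on }\partial D.$$
By (6.5) and the lower bound for $\hat E$, the traction $\sigma^\sharp\nu$ annihilates $\mathcal X$. It is therefore a constant multiple of $\nu$. After adding a constant to $p^\sharp$, we have $\sigma^\sharp\nu=0$ on $\partial D$.

Both the velocity and the traction now vanish on $\partial D$. So the extension of $(u^\sharp,p^\sharp)$ by zero across $\partial D$ is a weak Stokes solution. By (S3) and connectedness, $u^\sharp=0$. This contradicts its normalization and proves surjectivity.

### 6.4 The profile

We have $\varepsilon=o(a)$, $\sqrt\varepsilon\,b\le a$ and $\sqrt\varepsilon\,b/a\to\iota$. By (4.3),
$$\frac\alpha a\to-\frac{6s_*}{\operatorname{tr}H},\qquad\frac{\sqrt\varepsilon\,\beta}a\to-12\iota\big(H+2(\operatorname{tr}H)I\big)^{-1}\gamma_*,\qquad\frac{\sqrt\varepsilon\,v}a\to\iota v_*.$$
In (4.8), replace $\delta$ by $\delta_0=\varepsilon\mathcal D(y)$, keeping $t$ unchanged. The total error is then $O(r\Lambda)$ for $p$ and $O(r^2\Lambda)$ for $\partial_zu'$. By (4.5), the other entries of $\nabla u$ are $O(r^2\Lambda)$.

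Since $r\ge\sqrt\varepsilon$, we have $r\Lambda\le3a\varepsilon^{-3/2}$ and $r^2\Lambda\le3a\varepsilon^{-1}$. These errors are smaller by a factor $\sqrt\varepsilon$ than the prefactors in (1.4). This proves (1.4). ∎

## 7. Proof of Theorem 3

Suppose the bound for $\nabla^kp$ fails. Then there are admissible pairs $(\varepsilon,\tau)$ with $\tau\to0$ and
$$\frac{\tau^k}{\Lambda(\tau)}\sup_{\Omega_{2\tau}\setminus\Omega_\tau}|\nabla^kp|\to0.$$
On this region $r\asymp\tau$. By (4.5), (4.6) and Theorem 1, the functions $P(\tau y)/\Lambda(\tau)$ are bounded in every $C^j$ on the connected annulus $1\le|y|\le2$.

A subsequence converges smoothly to a function $Q$, and (4.6) shows that $\nabla^kQ=0$. So $Q$ is a polynomial. If $k=0$ and we assume only that the oscillation bound fails, then $Q$ is constant, and again a polynomial.

Passing to a further subsequence, we may assume
$$\frac\varepsilon{\tau^2}\to\theta\in[0,1],\qquad\frac{(a,\ b\tau,\ \tau^2)}{a+b\tau+\tau^2}\to(\theta_0,\theta_1,\theta_2),\qquad\theta_0+\theta_1+\theta_2=1.$$
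Divide (4.7) by $\tau^4\Lambda(\tau)=a+b\tau+\tau^2$ and use (4.1). The error terms are then $O(\tau)$. By Theorem 2, the limit equation is
$$\operatorname{div}\Big(\big(\theta+\tfrac12y\cdot Hy\big)^3\nabla Q\Big)=12\big(\theta_0s_*+\theta_1\gamma_*\cdot y+\theta_2\,S_*y\cdot Ky\big).\tag{7.1}$$
The left side is a polynomial divisible by $(\theta+\frac12y\cdot Hy)^2$, which has degree four. The right side has degree at most two. So both sides vanish identically.

For generic $\varphi$, however, the right side is nonzero:

- If $d\ge4$, then $b=1$, so $\theta_2=0$ and $\theta_0+\theta_1=1$. Both $s_*$ and $\gamma_*$ are nonzero.
- If $d=3$, then $a\le b\tau$, so $\theta_0\le\theta_1$ and $\theta_1+\theta_2>0$. Suppose $K$ is not a multiple of the identity. Since $S_*$ is a nonzero multiple of the rotation by $\pi/2$, the form $S_*y\cdot Ky$ is nonzero. Also $\gamma_*\ne0$.
- If $d=3$ and $K$ is a multiple of the identity, the restriction $\tau\le b$ also gives $\theta_2\le\theta_1$. Hence $\theta_1>0$, and $\gamma_*\ne0$.

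This contradiction proves the pressure bounds. The bound for $\nabla^k\sigma$ follows from $\operatorname{tr}\sigma=-dp$. The bound for $\nabla^{k+1}u$, $k\ge1$, follows from $\Delta u=\nabla p$.

Finally, (4.6) gives
$$\partial_zu'\big|_{z=z_+}-\partial_zu'\big|_{z=z_-}=\delta\nabla P+O(\Lambda r^3).$$
Since $p=P+\mathcal O(\Lambda r^2)$, we have $|\nabla p|\le|\nabla P|+C\Lambda$. The pressure bound with $k=1$ therefore gives
$$\sup_{\Omega_{2\tau}\setminus\Omega_\tau}|\nabla u|\ge(c\tau-C\tau^2)\Lambda(\tau).$$
Decreasing $\tau_0$ completes the proof. ∎
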